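# A short proof of Pal's theorem on the top cohomology of congruence subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma$ be a principal congruence subgroup of prime level in $\mathrm{SL}_n$ of a Euclidean number ring. Pal proved that the $\Gamma$-coinvariants of the Steinberg module surject onto the top homology of the quotient of the Tits building by $\Gamma$. Pal also proved that this map is bijective when the image of the units has index at most 2 in the multiplicative group of the residue field. We give a self-contained proof by a direct induction on modular symbols, with no connectivity theorem and no spectral sequence. The proof works under a weaker hypothesis and disproves Pal's conjecture that the index condition is necessary.

## 1. Introduction

Let $R$ be a Euclidean domain with fraction field $K$, and let $p\in R$ be prime. Put $F=R/(p)$, and let $U\le F^\times$ be the image of $R^\times$, so that $-1\in U$. For $n\ge2$, let $\Gamma$ be the kernel of $\mathrm{SL}_n(R)\to\mathrm{SL}_n(F)$. Let $\mathcal T_n(K)$ be the Tits building, and let $\mathrm{St}_n(K)=\widetilde H_{n-2}(\mathcal T_n(K);\mathbb Z)$. The quotient map induces
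$$\lambda:\ \mathrm{St}_n(K)_\Gamma\longrightarrow \widetilde H_{n-2}(\mathcal T_n(K)/\Gamma;\mathbb Z).$$
If $R$ is a number ring, Borel–Serre duality [BS] identifies the source with the top cohomology of $\Gamma$. This holds rationally in general, and integrally if $\Gamma$ is torsion-free.

**Theorem 1** (Pal [P, Theorem 1.5]). *Let $R$ be a Euclidean number ring. For all $n\ge 2$ the map $\lambda$ is surjective. It is an isomorphism if $[F^\times:U]\le2$.*

**Previous work.** Lee and Szczarba [LS] proved the case $R=\mathbb Z$, $p=3$. Miller, Patzt and Putman [MPP] showed for $R=\mathbb Z$ that $\lambda$ is always surjective, and is injective exactly when $p\le5$.

The only proof of Theorem 1 that I know is Pal's, which extends their method. It starts from connectivity theorems for complexes of bases and augmented bases, adapted from [CP] and [MPP]. It finds generators for a homotopy group and kills their images by explicit homotopies, with a separate Morse-theoretic argument in rank two. It then applies the map-of-posets spectral sequence twice.

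**What is new.** We replace all of this by one lemma about cycles (Lemma 4) and one filtration of the group of modular symbols (Section 4). The result is slightly more general.

**Theorem 2.** *Let $R$ be any Euclidean domain. For all $n\geq 2$ the map $\lambda$ is surjective. It is an isomorphism if every $c\in F^\times\setminus U$ satisfies the following two conditions.*

- **(U1)** *$c\in U+bU$ for every $b\in F^\times$.*
- **(U2)** *The graph $G_c$ with vertex set $U$, in which $x$ and $y$ are adjacent when $x-y\in cU$, is connected.*

Residue fields of number rings are finite, so Theorem 1 follows from Theorem 2 and the count in Section 2. Sections 3–5 prove Theorem 2. They do not use the Solomon–Tits theorem, and they include a short proof of the Ash–Rudolph theorem. Section 6, which is not needed for either theorem, gives a counterexample to [P, Conjecture 1.7].

**Borrowed ideas.** Modular symbols and their relations come from Ash–Rudolph [AR] and Bykovskiĭ [B]. The description of the quotient building by orientations, and the reduction to a presentation over $F$, come from [MPP] and [P]. Measuring vectors by one coordinate goes back to Maazen [M]; see also [CP]. Lemma 4 is a chain-level relative of the Morse-theoretic count in [MPP, Theorem C]. Facts equivalent to Lemma 3 appear in [P, §2.3.3]. No result of these papers is assumed.

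## 2. Index at most two

**Lemma 3.** *If $F$ is finite and $[F^\times:U]\le2$, then (U1) and (U2) hold.*

*Proof.* For index 1 the conditions are vacuous. Otherwise $N=F^\times\setminus U$ is a single coset. For $X,Y\in\{U,N\}$, let $(XY)$ be the number of pairs $(x,y)\in X\times Y$ with $x+y=1$.

Clearly $(UN)=(NU)$ and $(NU)+(NN)=|N|=|U|$. The involution $(x,y)\mapsto(1/x,-y/x)$ gives $(NU)=(NN)$. So all three numbers equal $|U|/2$.

In particular $N$ meets both $U+U$ and $U+N$. These sets are stable under multiplication by $U$, so they contain $N$. This is (U1).

The vertex $1$ of $G_c$ has $(UN)=|U|/2$ neighbours. So does every vertex, since $U$ acts transitively on $G_c$. Each component therefore contains more than half of the vertices, which gives (U2). ∎

## 3. Chambers, symbols and cuts

In this section $(S,E)$ denotes either $(R,R^\times)$ or $(F,U)$.

### Chambers

An *orientation* of a free $S$-module $V$ of rank $n$ is a generator $\omega_V$ of $\bigwedge^nV$, taken up to multiplication by $E$. The zero module is always oriented by $1$. Over $R$, orientations are unique and can be ignored.

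Fix an oriented $V$. Let $T(V)$ be the simplicial complex of strictly increasing chains of proper nonzero direct summands, each equipped with an arbitrary orientation. A *chamber* is a chain of oriented summands
$$0=V_0\subset V_1\subset\dots\subset V_n=V,\qquad \operatorname{rank}V_i=i,$$
in which $V_0$ and $V_n$ have their given orientations.

Let $C(V)$ be the free abelian group on chambers. For $0<i<n$, let $d_i$ be the linear map that deletes $V_i$, and put
$$Z(V)=\bigcap_i\ker d_i\ \subseteq\ C(V).$$
Different $d_i$ produce faces of different types, so $Z(V)=\widetilde H_{n-2}(T(V))$ for $n\geq2$. For $n\le1$ we have $Z(V)=C(V)=\mathbb Z$. Since $C(V)/Z(V)$ embeds in a free abelian group, $Z(V)$ is a direct summand of $C(V)$.

### Symbols

A *frame* of $V$ is an ordered basis whose wedge product represents $\omega_V$. A frame determines a chamber $\langle v_1|\cdots|v_n\rangle$, in which $V_i$ is spanned by $v_1,\dots,v_i$ and oriented by their wedge product. Its *apartment* is
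$$a(v_1,\dots,v_n)=\sum_{\sigma\in \mathfrak S_n}\operatorname{sgn}(\sigma)\,\langle v_{\sigma(1)}|\cdots|v_{\sigma(n)}\rangle .$$
This lies in $Z(V)$: since $-1\in E$, terms that differ by swapping positions $i$ and $i+1$ cancel under $d_i$.

Let $P(V)$ be the abelian group generated by *symbols* $[v_1,\dots,v_n]$, one for each frame, with the following relations.

- **(R1)** Swapping two entries changes the sign.
- **(R2)** Multiplying an entry by an element of $E$ changes nothing.
- **(R3)** $[x,y]=[x+y,y]+[x,x+y]$.

In (R3), and in similar formulas below, we display only the positions involved. The other entries are the same in all terms.

Apartments satisfy these relations. Only (R3) needs checking. If $\sigma$ puts $x$ before $y$, the $\sigma$-terms of $a(x,y)$ and $a(x,x+y)$ agree. Otherwise the $\sigma$-terms of $a(x,y)$ and $a(x+y,y)$ agree. The remaining terms on the right cancel in pairs, because
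$$\langle\cdots|x+y|\cdots|y|\cdots\rangle=\langle\cdots|x+y|\cdots|x|\cdots\rangle .$$
We thus have a homomorphism $a:P(V)\to Z(V)$. It is an isomorphism for $n\le1$.

We need two consequences of the relations:
$$[y,x]-[y,x+uy]=[x+uy,x]\qquad(u\in E),\tag{1}$$
$$[x,y,z]=[s,y,z]+[x,s,z]+[x,y,s]\qquad(s=x+y+z).\tag{2}$$
For (1), apply (R3) to $[uy,x]$ and use (R2). For (2), expand
$$\begin{aligned}[x,y,z]&=[x+y,y,z]+[x,x+y,z]\\&=[s,y,z]+[x+y,y,s]+[x,s,z]+[x,x+y,s],\end{aligned}$$
and combine the second and fourth terms.

### Cuts

Fix a nonzero linear form $f:V\to S$. Over $F$, call a vector $x$ *null* if $f(x)=0$, *good* if $f(x)\in U$, and *bad* otherwise.

Given a chamber, let $k$ be least with $f(V_k)\ne0$. The pair of oriented summands $\pi=(A,B)=(V_{k-1},V_k)$ is the *cut* of the chamber, and $k$ is the *rank* of the cut. As a module, $A=B\cap\ker f$.

A *pivot* of $\pi$ is a vector $v\in B$ with $\omega_B=\omega_A\wedge v$. It is unique up to multiplication by $E$ and translation by $A$. Over $F$, call $\pi$ good or bad according as its pivots are good or bad. Over $R$, call every cut good. A cut is *critical* if it is bad or has rank 1.

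For an oriented summand $W\supseteq B$, orient $W/B$ by $\omega_B\wedge\omega_{W/B}=\omega_W$. A chamber with cut $\pi$ is then the same as a chamber of $A$ together with a chamber of $V/B$. Hence
$$C(V)=\bigoplus_{\pi=(A,B)}C(A)\otimes C(V/B).$$
Write $z_\pi$ for the $\pi$-component of a chain $z$, and put $Z_\pi=Z(A)\otimes Z(V/B)$.

**Lemma 4.** *The map $z\mapsto(z_\pi)$ is an injection $Z(V)\to\bigoplus_{\pi\ \mathrm{critical}}Z_\pi$.*

*Proof.* Let $z\in Z(V)$, let $\pi$ have rank $k$, and let $i\ne k-1,k$. Whether a chamber has cut $\pi$ can be read off after deleting $V_i$, so $d_iz_\pi=0$. Thus $z_\pi$ lies in both $Z(A)\otimes C(V/B)$ and $C(A)\otimes Z(V/B)$. Their intersection is $Z_\pi$, because each $Z$ is a direct summand of the corresponding $C$.

Suppose that $z\ne0$ but all its critical components vanish. Choose a chamber occurring in $z$ whose cut $(A,B)$ has least rank $k$. This cut is good, and $k\ge2$. Any other chamber with the same image under $d_{k-1}$ is obtained by replacing $A$ with some $A'$. There are two cases.

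- If $f(A')\ne0$, the new cut has rank $k-1$.
- If $f(A')=0$, then $A'$ is $A$ with a different orientation. This happens only over $F$. The pivot is multiplied by a scalar outside $U$, so the new cut is bad.

In neither case does the new chamber occur in $z$. Hence $d_{k-1}z\ne0$, a contradiction. ∎

## 4. The presentation over the residue field

**Proposition 5.** *For every oriented $F$-vector space $V$, the map $a:P(V)\to Z(V)$ is surjective. If (U1) and (U2) hold, it is bijective.*

*Proof.* We use induction on $n=\dim V$, and may assume $n\ge2$. Fix $f\neq0$. The inductive hypothesis applies to $A$ and $V/B$ for every cut $(A,B)$.

**The filtration.** Define the *level* of a critical cut to be $0$ if it is good, and to be its rank if it is bad. For $0\le k\le n$, let $D_k$ be the sum of the $Z_\pi$ of level $k$. Let $r_k:P(V)\to D_k$ be $a$ followed by projection.

Let $P_k\subseteq P(V)$ be spanned by the symbols that have no bad entry or have fewer than $k$ null entries. Put $P_{-1}=0$. Then $P_0\subseteq\dots\subseteq P_n=P(V)$.

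The chamber of a frame has a bad cut of rank $j$ exactly when the first $j-1$ entries are null and the next one is bad. Therefore
$$r_j(P_k)=0\qquad\text{for } j>k.\tag{3}$$

A *standard symbol of level $k$* is a symbol $[\mathbf h,v,\mathbf w]\in P_k$ of the following form, where bold letters denote lists of vectors, possibly empty.

- For $k=0$: the list $\mathbf h$ is empty, $v$ is good, and the entries of $\mathbf w$ are null.
- For $k\ge1$: the list $\mathbf h$ consists of $k-1$ null vectors, $v$ is bad, and the entries of $\mathbf w$ are good.

The chamber of such a frame has a cut $\pi=(A,B)$ of level $k$, with pivot $v$. The permutations that contribute to $r_k$ are exactly those that permute $\mathbf h$ and $\mathbf w$ separately. Writing $\bar{\mathbf w}$ for the image of $\mathbf w$ in $V/B$, we get
$$r_k[\mathbf h,v,\mathbf w]=a(\mathbf h)\otimes a(\bar{\mathbf w})\ \in Z_\pi.\tag{4}$$
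Conversely, every cut $(A,B)$ of level $k$, with any frames $\mathbf h$ of $A$ and $\bar{\mathbf w}$ of $V/B$, arises in this way. Indeed, choose a pivot $v$, lift $\bar{\mathbf w}$, and add multiples of $v$ to give the lifts any desired values of $f$.

**Surjectivity.** By (4) and induction, $r_k(P_k)=D_k$. By the triangularity (3), the map $(r_0,\dots,r_n):P(V)\to\bigoplus_k D_k$ is onto. This map is $a$ followed by the injection of Lemma 4, so $a$ is onto.

**Injectivity.** Assume (U1) and (U2). We prove two claims for each $k$.

*Claim 1. The standard symbols of level $k$ generate $P_k/P_{k-1}$.*

Let $k=0$, and take a symbol with no bad entry. If it has two good entries $x,y$, rescale $y$ by an element of $U$ so that $x+y$ is null. Then (R3) writes it as a sum of symbols with fewer good entries and no bad ones. Repeat until one good entry remains, and reorder.

Let $k\ge1$. The quotient is generated by symbols with exactly $k-1$ null entries and at least one bad entry. If there are two bad entries $x,y$, then by (U1) we can rescale $y$ by an element of $U$ so that $x+y$ is good. Now (R3) lowers the number of bad entries by one and leaves the null entries alone. Repeat until one bad entry remains, and reorder.

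*Claim 2. For each cut $(A,B)$ of level $k$, sending $[\mathbf h]\otimes[\bar{\mathbf w}]$ to any corresponding standard symbol $[\mathbf h,v,\mathbf w]$ defines a homomorphism*
$$P(A)\otimes P(V/B)\longrightarrow P_k/P_{k-1}.$$

For $k=0$ this is clear. The pivot is unique up to $U$, and the null lifts are given by the linear isomorphism $V/B\cong\ker f$.

Let $k\ge1$, and work modulo $P_{k-1}$. We first show that the choices of pivot and lifts do not matter.

Let $x$ be a non-null entry, $h$ an entry of $\mathbf h$, and $u\in U$. By (1),
$$[h,x]-[h,x+uh]=[x+uh,x]\equiv0,$$
because the last symbol has only $k-2$ null entries. By (U1) with $b=1$, the set $U$ generates $F$ additively. So we may translate any non-null entry by any element of $A$. Together with (R2), this shows that the choice of pivot $v$ does not matter.

Since $B=A\oplus Fv$, it remains to compare good lifts lying on one line $w+Fv$. The form $f$ identifies these lifts with $U$, the vertex set of $G_{f(v)}$. Adjacent lifts $w_1,w_2$ satisfy $w_2=w_1+uv$ for some $u\in U$. By (1),
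$$[v,w_1]-[v,w_2]=[w_2,w_1]\equiv0,$$
because the last symbol has no bad entry. By (U2), all good lifts give the same class.

We now check the relations. Those of $P(A)$ are clearly respected, as are (R1) and (R2) for $P(V/B)$. Consider (R3) for two entries $\bar x,\bar y$ of $\bar{\mathbf w}$. Put $c=f(v)$. By (U1) we have $c\in U+cU$ and $cU\subseteq U+U$, so
$$c=u_1+u_2+u_3\qquad\text{with } u_i\in U.$$
Choose lifts $x,y$ with $f(x)=u_1$ and $f(y)=u_2$, and put $z=v-x-y$. Then $-z$ is a good lift of $\bar x+\bar y$. By (2) and (R1),
$$[v,x,y]-[v,z,y]-[v,x,z]=[z,x,y]\equiv0,$$
again because the last symbol has no bad entry. By (R2), this is the required relation. Claim 2 follows.

By the two claims we have maps
$$\bigoplus_{(A,B)\text{ of level }k}P(A)\otimes P(V/B)\ \twoheadrightarrow\ P_k/P_{k-1}\ \xrightarrow{\ r_k\ }\ D_k .$$
By (4) the composite is $\bigoplus a\otimes a$, which is bijective by induction. So $r_k$ is injective on $P_k/P_{k-1}$. An element of $\ker a$ that lies in $P_k$ therefore lies in $P_{k-1}$. Descending from $k=n$ gives $\ker a=0$. ∎

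## 5. Proof of Theorem 2

Summands of $R^n$ correspond to subspaces of $K^n$, so $T(R^n)=\mathcal T_n(K)$ and $Z(R^n)=\mathrm{St}_n(K)$. The next two lemmas are known, and we prove them for completeness.

**Lemma 6** (Ash–Rudolph [AR]). *For every free $R$-module $V$ of finite rank, $a:P(V)\to Z(V)$ is surjective.*

*Proof.* Use induction on the rank, which we may assume is at least 2. Fix $f\ne0$. Lemma 4 embeds $Z(V)$ in $\bigoplus_LZ(V/L)$, where $L$ runs over the rank-one summands with $f(L)\neq0$. It suffices to show that the image of $P(V)$ contains every summand $Z(V/L)$.

Let $\delta$ be a Euclidean function on $R$. Let $|L|$ be the least value of $\delta(f(v))$ over the generators $v$ of $L$. We argue by induction on $|L|$.

Choose a generator $v$ attaining this value. By division with remainder, any basis $\bar{\mathbf w}$ of $V/L$ has lifts $w_j$ with $f(w_j)=0$ or $\delta(f(w_j))<|L|$. The $L$-component of $a(v,\mathbf w)$ is $a(\bar{\mathbf w})$. Its other components belong to lines $Rw_j$ with $|Rw_j|<|L|$, so they are already in the image. Hence $a(\bar{\mathbf w})\in Z(V/L)$ is in the image. These elements generate $Z(V/L)$ by the induction on rank. ∎

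Give $F^n$ its standard orientation. A summand of $R^n$ reduces modulo $p$ to a subspace of $F^n$, which we orient by reducing any generator of the top exterior power.

**Lemma 7** (cf. [MPP, Proposition 3.16] and [P, §3]). *Reduction modulo $p$ induces isomorphisms $P(R^n)_\Gamma\cong P(F^n)$ and $T(R^n)/\Gamma\cong T(F^n)$.*

*Proof.* Elementary matrices generate $\mathrm{SL}_n(F)$, so $\mathrm{SL}_n(R)\to\mathrm{SL}_n(F)$ is onto. Elements of $U$ lift to units, so every frame of $F^n$ lifts to a basis of $R^n$.

Given two lifts, multiply one vector by a unit congruent to $1$ so that their determinants agree. They then differ by an element of $\Gamma$. So a frame of $F^n$ determines an element of $P(R^n)_\Gamma$. Each relation (R1)–(R3) lifts, and we obtain an inverse to the first map.

For the second map, note that $\Gamma$ preserves ranks, so the cells of the quotient are the orbits of simplices. Fix the ranks of the members of a flag. The group $\mathrm{SL}_n(R)$ is transitive on such flags in $R^n$, and $\mathrm{SL}_n(F)$ is transitive on such oriented flags in $F^n$. To see this, choose an adapted basis and rescale the last vector of each block.

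Let $Q_R$ and $Q_F$ be the stabilizers of the standard flags. They consist of the block upper triangular matrices of determinant 1 whose diagonal blocks have determinants in $R^\times$ and in $U$, respectively. The group $Q_F$ is generated by the elementary matrices it contains and the diagonal matrices of determinant 1 with entries in $U$. All of these lift to $Q_R$. Hence $Q_R\to Q_F$ is onto, and
$$\Gamma\backslash\mathrm{SL}_n(R)/Q_R=\mathrm{SL}_n(F)/Q_F .$$
So reduction is a bijection from orbits of simplices to simplices. ∎

*Proof of Theorem 2.* By Lemmas 6 and 7 we have maps
$$P(F^n)\cong P(R^n)_\Gamma\ \twoheadrightarrow\ \mathrm{St}_n(K)_\Gamma\ \xrightarrow{\ \lambda\ }\ \widetilde H_{n-2}(\mathcal T_n(K)/\Gamma)\cong Z(F^n).$$
The apartment of a basis reduces to the apartment of the reduced frame, so the composite is $a$. By Proposition 5 the composite is surjective, and hence so is $\lambda$. Under (U1) and (U2) the composite is also injective. Since the map to $\mathrm{St}_n(K)_\Gamma$ is onto, $\lambda$ is then injective. ∎

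With Lemma 3, this proves Theorem 1.

## 6. The index condition is not necessary

Pal conjectured that, for a Euclidean number ring, $\lambda$ is an isomorphism for all $n\ge2$ only if $[F^\times:U]\le2$ [P, Conjecture 1.7].

**Proposition 8.** *For the Euclidean ring $R=\mathbb Z[\sqrt2]$ and the prime $p=7+2\sqrt2$, we have $[F^\times:U]=4$, and $\lambda$ is an isomorphism for all $n\ge2$.*

*Proof.* The norm of $p$ is $41$, so $F=\mathbb F_{41}$, with $\sqrt2\mapsto17$. The unit group of $R$ is generated by $-1$ and $1+\sqrt2$. The latter maps to $18$, which satisfies $18^2=-4$ and $18^5=1$. So $U$ has order $10$, and its cosets are
$$\begin{aligned}U&=\pm\{1,4,10,16,18\},&2U&=\pm\{2,5,8,9,20\},\\3U&=\pm\{3,7,11,12,13\},&6U&=\pm\{6,14,15,17,19\}.\end{aligned}$$

If an element of $cU$ and an element of $bU$ differ by $\pm1$, then $cU\subseteq U+bU$. The pairs
$$(1,2),\ (3,4),\ (15,16),\ (8,9),\ (11,12),\ (14,15),\ (2,3),\ (5,6),\ (6,7)$$
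realize all nine unordered pairs of cosets other than $\{U,U\}$. This proves (U1).

If $y$ is adjacent to $1$ in $G_c$, then $xy$ is adjacent to $x$ for every $x\in U$. So $G_c$ is connected if the neighbours of $1$ generate $U$. These neighbours include $-1$ and $-4$ in $G_2$, the element $4$ in $G_3$, and the element $-18$ in $G_6$. Both $4$ and $-18$ have order $10$, so (U2) holds. Now apply Theorem 2. ∎
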